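\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Naturality of minimal flavor violation to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since any quark flavor coupling that conserves baryon number can be expanded in the Yukawa spurions, the content of Minimal Flavor Violation (MFV) lies in the size of the coefficients. The smallest size needed to reproduce a given coupling is obtained in closed form, to all orders and for any flavor group, spurions and representation. In the quark sector, it is turned into a finite test with numerical constants. Three consequences for the MSSM are derived. The nine-term basis in current use misjudges natural soft terms at large $\tan\beta$. Naturality survives the running in both directions, up to a factor independent of the fermion hierarchies. Finally, the largest quark flavor factor that can enter nucleon decay at any loop order is determined within $20\%$.
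\end{abstract}

\section{Introduction}

The MFV hypothesis~\cite{MFV} has two parts: flavor couplings must be built out of the Yukawa spurions, and the coefficients of this construction must be at most of $\mathcal{O}(1)$. The first part has no predictive power by itself. This was noticed for the soft-breaking terms of the MSSM~\cite{ColangeloNS08}, and is now known in general as the saturation theorem~\cite{GrinsteinLMQ23,GrinsteinLMQ24}. Everything thus rests on the second part, which Smith~\cite{Smith09} put forward as a test of naturality and as the reason why both FCNC and proton decay are suppressed.

However, the spurion series is infinite and redundant, so the coefficients of a coupling are not uniquely defined. In practice, one keeps a few terms and projects on them. This leaves open whether the verdict depends on the terms kept, and whether a discarded term could dominate an amplitude in which the leading ones are suppressed.

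We answer both questions here. Sec.~2 fixes the notation and recalls what is known. In Sec.~3, we compute the minimal size of the coefficients, first for an arbitrary flavor group and then explicitly for quarks. The applications to soft-breaking terms, to their running, and to nucleon decay are given in Sec.~4.

\section{Spurion expansions and their limitations}

\subsubsection*{Covariants}

Let a compact group $G$ act orthogonally on a real vector space $\mathcal{S}$ of spurions. In the MSSM, $G$ is a subgroup of $U(3)^5$ and $y=(\bY_u,\bY_d,\bY_e,\dots)$, with $\bY_{u,d}\to g_{U,D}\bY_{u,d}\,g_Q^\dagger$. The scalar product is $(y,y')=\sum\mathrm{Re}\langle\bY^\dagger\bY'\rangle$, where $\langle\cdot\rangle$ is the trace. A flavor coupling $C$, made dimensionless with the SUSY-breaking scale, belongs to a finite-dimensional unitary representation $R$. The first condition for MFV reads
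\begin{equation}
C=f(y)\;,\qquad f(gx)=R(g)f(x)\quad\text{for all }g\in G,\ x\in\mathcal{S}\;.
\end{equation}
Such an $f$ is called a covariant. By the Hilbert--Weyl finiteness theorem~\cite{Weyl}, every polynomial covariant is a combination of finitely many generators $p_i$, with invariant polynomials as coefficients.

For the squark mass $\mathbf{m}_Q^2$, the covariants are made of
\begin{equation}
\bA=\bY_u^\dagger\bY_u\;,\qquad\bB=\bY_d^\dagger\bY_d\;,
\end{equation}
and the Cayley--Hamilton identities leave 17 generators~\cite{ColangeloNS08,MercolliS09}.

\subsubsection*{Existing tests}

With 17 terms for nine entries, the coefficients are not unique. Ref.~\cite{Smith09} keeps five terms, at the price of an approximation. Exact projections are done in Ref.~\cite{BernonS14} (see also~\cite{BrummerKKS14}) on
\begin{equation}
\one,\ \ \bA,\ \ \bB,\ \ \bA^2,\ \ \bB^2,\ \ \{\bA,\bB\},\ \ i[\bA,\bB],\ \ i[\bA^2,\bB],\ \ i[\bA,\bB^2]\;.\label{old}
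\end{equation}
As stressed there, a basis is acceptable only if every natural coupling projects on it with $\mathcal{O}(1)$ coefficients. Other approaches count powers of the Cabibbo angle~\cite{ColangeloNS08,BonnefoyGGR23} or resum the third-generation Yukawa couplings~\cite{GMFV}.

For a general representation, the saturation theorem~\cite{GrinsteinLMQ24} states that, for generic $y$, the values $f(y)$ fill the space of couplings invariant under the unbroken subgroup $H_y=\{g:gy=y\}$. It gives no information on the size of the coefficients.

\section{The naturality test}

\subsubsection*{General formula}

To avoid choosing terms, let us keep all of them. We write a covariant as $f(x)=\sum_kf_k\cdot x^{\otimes k}$, with $f_k$ symmetric in its $k$ spurion indices, and define
\begin{equation}
\|f\|^2=\sum_kk!\,|f_k|^2\;,\qquad\cN_y(C)=\min\{\|f\|:\ f\text{ covariant},\ f(y)=C\}\;.
\end{equation}
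The weight $k!$ is that of the Bargmann space~\cite{Bargmann}. Part (b) below shows that this choice is only a convenience.

\medskip\noindent\textbf{Result 1.} \textit{(a) With $dg$ the normalized Haar measure, the matrix
\begin{equation}
K(y)=\int_Gdg\;e^{(y,gy)}\,R(g)\label{K}
\end{equation}
is positive semi-definite. For every $y$, its range is the space of $H_y$-invariant couplings. These are the couplings that can be expanded, and for them
\begin{equation}
\cN_y(C)^2=C^\dagger K(y)^{-1}C\;.\label{master}
\end{equation}
(b) Let $\mathcal{D}\subset\mathcal{S}$ be compact, convex and $G$-invariant, and let $\Omega$ be a convex invariant open neighborhood of $\mathcal{D}$ in the complexification of $\mathcal{S}$. For any finite set of generators $p_i$, there is a constant $c$ such that, for all $y\in\mathcal{D}$, all $C$ in the range of $K(y)$, and all covariants $f$ holomorphic on $\Omega$,
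\begin{gather}
c^{-1}\cN_y(C)\leq\min\Big\{\sum_i|c_i|:\ C=\sum_ic_i\,p_i(y)\Big\}\leq c\,\cN_y(C)\;,\label{equiv}\\
\cN_y(f(y))\leq c\,\sup_\Omega|f|\;.\label{holo}
\end{gather}}

The constant $c$ does not depend on $y$, so it cannot hide a ratio of fermion masses or a mixing angle. All generating sets, and all analytic resummations, therefore define the same notion of naturality, measured by Eq.~(\ref{master}). As a simple example, take $G=U(1)$, a spurion of unit charge, and a coupling of charge $q\geq0$. Then $K$ is the Bessel function $I_q(|y|^2)$, and $\cN_y\propto|C|/|y|^q$ for small $y$, which is the usual abelian counting.

To prove (a), we use group-averaged kernels, a tool introduced for equivariant interpolation in Ref.~\cite{ReisertB07}. Consider the Hilbert space of all series with finite $\|f\|$, covariant or not. By the Cauchy--Schwarz inequality,
\begin{equation}
|f(z)|\leq\|f\|\,e^{|z|^2/2}\label{CS}
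\end{equation}
for complex $z$. The evaluation $\mathcal{E}f=f(y)$ is thus continuous, and its adjoint is $(\mathcal{E}^\dagger C)(x)=e^{(x,y)}C$. The group acts unitarily through $f(x)\to R(g)f(g^{-1}x)$, and the average $\mathcal{P}$ of this action is the orthogonal projector on covariants. It follows that $(\mathcal{EP})(\mathcal{EP})^\dagger=\mathcal{EPE}^\dagger=K(y)$. Hence $K$ has the same range as $\mathcal{EP}$, and the shortest solution of $\mathcal{EP}f=C$ is $f=\mathcal{PE}^\dagger K^{-1}C$. Its norm is Eq.~(\ref{master}).

The value of a covariant at $y$ is clearly $H_y$-invariant. Conversely, if $C$ is $H_y$-invariant, $gy\mapsto R(g)C$ is a well-defined continuous function on the orbit of $y$. Approximating it uniformly by polynomials and averaging them over $G$ gives covariants whose values at $y$ tend to $C$. The range is finite-dimensional, so it contains $C$. This also reproves the saturation theorem.

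For (b), the first inequality in Eq.~(\ref{equiv}) follows by taking $f=\sum_ic_ip_i$. The rest is a holomorphic version, with bounds, of the division of smooth covariants by polynomial ones~\cite{Poenaru}. We need two classical facts about holomorphic functions on a convex open set, with the topology of uniform convergence on compact subsets~\cite{Hormander}. First, polynomials are dense. Second, the combinations $\sum_i\phi_ip_i$ with holomorphic $\phi_i$ form a closed subspace (Cartan).

Averaging polynomial approximations over $G$ shows that a holomorphic covariant $f$ is a limit of polynomial covariants, so it lies in this subspace. The map $(\phi_i)\mapsto\sum_i\phi_ip_i$ onto the subspace is a continuous surjection between Fr\'echet spaces, hence is open. There are thus a compact set $\Omega'\subset\Omega$ and a constant $c'$, both independent of $f$, such that the $\phi_i$ can be chosen with
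\begin{equation}
\sum_i\sup_{\mathcal{D}}|\phi_i|\leq c'\sup_{\Omega'}|f|\;.
\end{equation}
Now set $c_i=\phi_i(y)$. With the first inequality of Eq.~(\ref{equiv}), this gives Eq.~(\ref{holo}). With Eq.~(\ref{CS}), it gives the second inequality.

\subsubsection*{Quark flavor structures}

The above argument does not provide the value of $c$. For quarks, we now obtain numerical constants by a direct method. The group is either $U(3)_Q\times U(3)_U\times U(3)_D$, or the subgroup $G_X$ in which one factor, $X=Q$, $U$ or $D$, is reduced to $SU(3)_X$. These are the three minimal ways to allow for baryon number violation~\cite{NikolidakisS07,BernonS14}. From here on, $\bY_u$ is divided by the top Yukawa coupling, so that $y_t=1$.

Let us call \textit{word} any product $\bw$ of the letters $\bA$ and $\bB$, including $\one$. By the first fundamental theorem of invariant theory~\cite{Weyl}, polynomial covariants are spanned by contractions of spurions with Kronecker symbols and with the $\varepsilon$-tensor of $SU(3)_X$. An $\varepsilon$ and a conjugate $\varepsilon$ can always be expanded in Kronecker symbols. Traces are absorbed in the coefficients, as in Ref.~\cite{Smith09}.

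What remains is a \textit{monomial} made of $n$ lines, each joining an external index to another one or to an $\varepsilon$-tensor. The number $n$ is fixed by the external indices. A line carries a word, with a factor $\bY_{u,d}$ or $\bY_{u,d}^\dagger$ at each right-handed end. If both ends are of type $U$, or both of type $D$, it may also be a bare Kronecker symbol. We define
\begin{equation}
N(C)=\inf\sum_j|c_j|\;,\label{N}
\end{equation}
where the infimum runs over all finite expansions of $C$ in monomials, with no restriction on their degree.

To compute it, we choose an orthonormal basis adapted to the spurions. It is close to those of Refs.~\cite{FritzschX97,GedaliaMP10}. The vector $e_3$ is the left-handed top quark, $e_2$ is along the part of $\bB e_3$ orthogonal to $e_3$, and the phase of $e_1$ makes $\bB_{12}$ positive. Then
\begin{equation}
\bA=\begin{pmatrix}a_{11}&\rho e^{i\varphi}&0\\ \rho e^{-i\varphi}&a_{22}&0\\0&0&1\end{pmatrix},\qquad
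\bB=\begin{pmatrix}h_{11}&\kappa&0\\ \kappa&h_{22}&\xi\\0&\xi&b_0\end{pmatrix}.
\end{equation}
The upper $2\times2$ blocks are denoted $\ba$ and $\bh$. They are positive, with largest eigenvalues $\alpha=y_c^2$ and $\chi$. We also set $\eta=\max(\rho,\kappa)$. With $\theta^2=1-|V_{tb}|^2$ and $J$ the Jarlskog invariant,
\begin{gather}
\xi\approx y_b^2\theta\;,\qquad\chi\approx y_b^2\theta^2+y_s^2\;,\qquad|\sin\varphi|\approx\frac{J\theta^2}{|V_{ub}V_{cb}V_{td}V_{ts}|}\;,\nonumber\\
\rho\approx y_c^2\,|V_{ub}V_{cb}|/\theta^2\;,\qquad\kappa\approx y_s^2\,|V_{td}V_{ts}|/\theta^2\;.
\end{gather}
At 1~TeV~\cite{AntuschM13}, $y_c\approx0.0036$, $y_s\approx0.020\,y_b$ and $y_b\approx0.014/\cos\beta$. This gives $\alpha\approx1.3\times10^{-5}$, $\xi\approx0.043\,y_b^2$, $\chi\approx0.0022\,y_b^2$, $\alpha/\rho\approx12$, $\chi/\kappa\approx28$ and $|\sin\varphi|\approx1$. The proofs use only the ranges
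\begin{gather}
0.05\leq y_b\leq0.8\;,\qquad1\leq10^5\alpha\leq1.5\;,\qquad1.5\leq10^3\chi/y_b^2\leq2.5\;,\nonumber\\
0.038\leq\xi/y_b^2\leq0.046\;,\quad10\leq\alpha/\rho\leq14\;,\quad20\leq\chi/\kappa\leq40\;,\quad|\sin\varphi|\geq0.9\;,\label{ranges}
\end{gather}
which cover $4\lesssim\tan\beta\lesssim55$. They imply
\begin{equation}
\xi<0.03\;,\quad\sigma\equiv\max(\alpha,\chi)\leq0.0016\;,\quad\eta\leq8\times10^{-5}\;,\quad\frac{\eta}{\xi}<0.016\;,\quad\frac{\eta}{\min(\rho,\kappa)}\leq112\;.\label{derived}
\end{equation}

With $\bE_{ij}$ the matrix units, we assign nine coordinates to any matrix $\bX$, of upper block $\bZ$, through
\begin{gather}
\bX_{33}=x_1\;,\qquad(\bX_{23},\bX_{32})=\xi\,(x_2,x_3)\;,\qquad(\bX_{13},\bX_{31})=\xi\eta\,(x_4,x_5)\;,\nonumber\\
\bZ=x_6\one+x_7\ba+x_8\bh+x_9\,\xi^2\bE_{22}\;.\label{coord}
\end{gather}
This defines a basis, $\bX=\sum_kx_k\bM_k$. Indeed, the last equation can be inverted because CP is violated:
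\begin{gather}
x_7=\frac{\bZ_{12}-\bZ_{21}}{2i\rho\sin\varphi}\;,\qquad x_8=\frac{e^{i\varphi}\bZ_{21}-e^{-i\varphi}\bZ_{12}}{2i\kappa\sin\varphi}\;,\qquad x_6=\bZ_{11}-x_7a_{11}-x_8h_{11}\;,\nonumber\\
\xi^2x_9=\bZ_{22}-\bZ_{11}-x_7(a_{22}-a_{11})-x_8(h_{22}-h_{11})\;.\label{invert}
\end{gather}

\medskip\noindent\textbf{Result 2.} \textit{In the ranges~(\ref{ranges}), every word has $|x_k|\leq2$, whatever its length, and every basis matrix has $N(\bM_k)\leq4$. Hence, for a coupling $\bX$ transforming like $\mathbf{m}_Q^2$,
\begin{equation}
\tfrac12\max_k|x_k|\;\leq\;N(\bX)\;\leq\;4\sum_k|x_k|\;.\label{test}
\end{equation}
For an arbitrary coupling $C$ with $n$ lines, consider the finite set of tensors obtained from the monomials by putting one of the $\bM_k$ in place of each word. Then $C$ has an expansion on this set with no coefficient above $2^nN(C)$. Conversely, any expansion on this set gives $N(C)\leq4^n\sum_j|c_j|$.}

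\medskip The proof has three steps. The first is to show that the seven blocks
\begin{equation}
\ba^2,\quad\bh^2,\quad\ba\bh,\quad\bh\ba,\quad\xi^2\ba\bE_{22},\quad\xi^2\bh\bE_{22},\quad\xi^2\eta\bE_{21}\label{seven}
\end{equation}
have all their coordinates below $1/8$. With $\omega=(|\bZ_{12}|+|\bZ_{21}|)/2$, Eqs.~(\ref{ranges}) and (\ref{invert}) give
\begin{equation}
|x_7|\leq\frac{\omega}{0.9\rho}\;,\quad|x_8|\leq\frac{\omega}{0.9\kappa}\;,\quad|x_6|\leq|\bZ_{11}|+60\,\omega\;,\quad\xi^2|x_9|\leq|\bZ_{22}-\bZ_{11}|+60\,\omega\;.\label{omega}
\end{equation}
\begin{itemize}
\item For $\ba^2=\langle\ba\rangle\ba-\det\ba$, and similarly for $\bh^2$, the coordinates are at most $2\sigma$.
\item For $\ba\bh$ and $\bh\ba$, the diagonal entries are at most $\alpha\chi$, and $\omega\leq\alpha\kappa+\rho\chi\leq0.15\,\alpha\chi$. Thus $|x_{6,7,8}|<0.01$ and
\begin{equation}
|x_9|\leq11\,\alpha\chi/\xi^2<0.115\;.\label{ah}
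\end{equation}
\item For the last three, the diagonal entries are at most $\xi^2\sigma$, and $\omega\leq\xi^2\eta/2$. By Eq.~(\ref{derived}), $|x_{6,9}|<0.01$ and $|x_{7,8}|\leq112\,\xi^2/1.8<0.06$.
\end{itemize}

The second step is an induction on the length of the word, starting from $\one$. Both letters have norm at most one, so $|x_1|\leq1$. Under left multiplication by $\bA$ or $\bB$, the column $v=(\bw_{13},\bw_{23})^T$ becomes $\ba v$ or $\bh v+(0,\xi x_1)^T$. This preserves the two bounds
\begin{equation}
|v|\leq\frac{\xi}{1-\sigma}<1.01\,\xi\;,\qquad|\bw_{13}|\leq\frac{\xi\eta}{(1-\sigma)^2}<1.01\,\xi\eta\;,\label{column}
\end{equation}
the second because the new $|\bw_{13}|$ is at most $\sigma|\bw_{13}|+\eta|v|$. Since $\bw^\dagger$ is also a word, the same holds for the third row, and $|x_{2,\dots,5}|<1.01$. The upper block becomes
\begin{equation}
\ba\bZ\qquad\text{or}\qquad\bh\bZ+x_3\,\xi^2\bE_{22}+x_5\,\xi^2\eta\bE_{21}\;.
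\end{equation}
Assume $|x_6|\leq1$ and $|x_{7,8,9}|\leq2$. The new block is $x_6\ba$ or $x_6\bh+x_3\xi^2\bE_{22}$, plus a combination of the blocks~(\ref{seven}) whose coefficients sum to at most $7.01$ in modulus. That combination adds less than $0.88$ to each coordinate, so the assumption is reproduced.

The third step is to write the $\bM_k$ in terms of words. The projector on the top quark,
\begin{equation}
\bM_1=\bP=\frac{(\bA-y_u^2)(\bA-y_c^2)}{(1-y_u^2)(1-y_c^2)}\;,
\end{equation}
has $N(\bP)<1.001$. The others are
\begin{gather}
\bM_2=\bM_3^\dagger=(\bB-b_0)\bP\;,\qquad
\bM_4=\bM_5^\dagger=\begin{cases}e^{-i\varphi}(\bA-a_{22})\bM_2&\text{if }\eta=\rho\;,\\(\bB-h_{22})\bM_2-\xi^2\bP&\text{if }\eta=\kappa\;,\end{cases}\nonumber\\
\bM_6=\one-\bP\;,\qquad\bM_7=\bA-\bP\;,\nonumber\\
\bM_8=\bB-\{\bB,\bP\}+b_0\bP\;,\qquad\bM_9=(\bB-b_0)\bP(\bB-b_0)\;.\label{basis}
\end{gather}
As $b_0\leq y_b^2\leq0.64$, the moduli of the coefficients sum to less than four in each case. This proves Eq.~(\ref{test}). Applying the same two bounds to each line of a monomial gives the statement for $n$ lines.

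The test is necessary and sufficient, and involves no truncation. It also agrees with Result~1. The monomials contain a finite generating set, and Eq.~(\ref{basis}) involves only words of bounded length with bounded coefficients. So $N$ and $\cN_y$ are equal up to factors that are uniform over the ranges~(\ref{ranges}).

\subsubsection*{The cost of saturation}

We can now say how large the coefficients implied by the saturation theorem must be. Consider couplings with $n$ triplet and $n$ antitriplet indices of $U(3)_Q$, normalized so that the moduli of their entries in the basis $e_i$ sum to one. Then
\begin{equation}
\Big(\frac{0.99}{\xi\eta}\Big)^n\;\leq\;\max_CN(C)\;\leq\;\Big(\frac{10}{\xi\eta}\Big)^n\;.\label{cost}
\end{equation}
For the lower bound, take $C=\bE_{13}^{\otimes n}$. By Eq.~(\ref{column}), no monomial contributes more than $(1.01\,\xi\eta)^n$ to its nonzero entry. For the upper bound, it suffices to show that $N(\bE_{ij})\leq10/(\xi\eta)$. For $\bE_{12}$ and $\bE_{21}$, Eqs.~(\ref{derived}) and (\ref{omega}) give
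\begin{equation}
\xi\eta\sum_k|x_k|\leq113\,\xi/1.8+30\,\xi\eta+30\,\eta/\xi<2.5\;.
\end{equation}
For the other matrix units, the left-hand side is at most one. Eq.~(\ref{test}) then gives the bound.

At $\tan\beta=10$, $\xi\eta\approx10^{-9}$. Reproducing all left-handed bilinears thus takes coefficients of order $10^9$, and all left-handed four-quark operators of order $10^{18}$, no matter how many spurions are inserted.

\section{Consequences for the MSSM}

\subsubsection*{Soft-breaking terms}

Eq.~(\ref{test}) settles the naturality of all the squark soft-breaking terms that conserve R-parity. It applies directly to $\mathbf{m}_Q^2$. From the form of the monomials, the trilinear couplings $\mathbf{T}_{u,d}$ and the right-handed masses obey
\begin{equation}
N(\mathbf{T}_{u})=N(\bY_{u}^{-1}\mathbf{T}_{u})\;,\qquad
N(\mathbf{m}_U^2)=\min_z\Big[\,|z|+N\big(\bY_u^{-1}(\mathbf{m}_U^2-z)\bY_u^{\dagger-1}\big)\Big]\;,
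\end{equation}
and similarly in the down sector.

The basis~(\ref{old}) does not give a reliable test. It spans the hermitian matrices but is not a generating set, so Result~1 does not apply to it. In fact, the hermitian word $\bB\bA\bB$, which is natural by definition, has real coefficients $c_i$ on that basis with
\begin{equation}
\sum_i|c_i|\geq0.9\,\kappa/\rho\;.\label{fail}
\end{equation}
This grows like $y_s^2/y_c^2$ and reaches about $30$ at $\tan\beta=50$, while the coordinates $x_k$ of the same word stay below two.

To derive Eq.~(\ref{fail}), consider $\Phi(\bX)=\mathrm{Re}\,(\bX_{13}/\xi-\kappa\,x_9)$. It vanishes on $\one$, $\bA$, $\bB$ and $\bA^2$. It also vanishes on $\bB^2$, for which $\bX_{13}=\kappa\xi$ and $x_9=1$. On the other four terms, $|\Phi|<1.07\rho$:
\begin{itemize}
\item For $\{\bA,\bB\}$ and $i[\bA,\bB]$, $|\bX_{13}|=\rho\xi$, and Eq.~(\ref{ah}) gives $\kappa|x_9|\leq22\,\kappa\alpha\chi/\xi^2<0.07\rho$.
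\item For $i[\bA^2,\bB]$, $\Phi$ is $\langle\ba\rangle$ times its value on $i[\bA,\bB]$.
\item For $i[\bA,\bB^2]$, $\bX_{13}/\xi=i(a_{11}-1)\kappa+i\rho e^{i\varphi}(h_{22}+b_0)$, whose real part is below $0.65\rho$ in modulus. The upper block $i\langle\bh\rangle[\ba,\bh]+i\xi^2[\ba,\bE_{22}]$ has $\kappa|x_9|<0.01\rho$.
\end{itemize}
Now, $\bB\bA\bB$ has $|\bX_{13}|/\xi=|(\bh\ba)_{12}|\leq6\alpha\kappa$, and its upper block is $\bh\ba\bh+\xi^2\bE_{22}$. Since $\bh\ba\bh=\langle\ba\bh\rangle\bh+(\ba-\langle\ba\rangle)\det\bh$, it has $x_9=1$. Thus $|\Phi(\bB\bA\bB)|>0.99\,\kappa$, and Eq.~(\ref{fail}) follows.

\subsubsection*{Running of the coefficients}

The running of the MFV coefficients has been studied with truncated expansions. They were found to approach quasi-fixed points at the low scale, and to grow when generic low-scale values are evolved upwards~\cite{ColangeloNS08,ParadisiRSS08}. Result~1 limits this growth.

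Consider the R-parity conserving RGE at any fixed loop order, between two scales $\mu_1$ and $\mu_2$ taken in either order. We include the gauge couplings in $y$ as singlets. Let $\mathcal{D}$ be a compact, convex and invariant set of values $y(\mu_2)$ which can all be evolved to $\mu_1$ without meeting a Landau pole. Then \textit{a bound on $\cN$ for all the soft-breaking terms at $\mu_1$ implies a bound on $\cN$ at $\mu_2$, uniformly over $\mathcal{D}$.}

Indeed, the values $y(\mu_1)$ lie in a fixed ball, so by Eq.~(\ref{equiv}) each soft term at $\mu_1$ equals $\sum_ic_ip_i(y(\mu_1))$ with bounded $c_i$. Keep these $c_i$ fixed, and define $f(x)$ by running $x$ from $\mu_2$ to $\mu_1$, imposing $\sum_ic_ip_i$ there, and running the soft terms back to $\mu_2$. The $\beta$ functions are polynomial covariants. Hence $f$ is a covariant, and it is holomorphic on a small convex invariant neighborhood of $\mathcal{D}$, by the analytic dependence of the flow on its initial conditions. It is also bounded there, uniformly in the $c_i$. This is because the dimension-one soft terms obey linear equations, and the dimension-two ones obey linear equations with sources built from the former. Since $f(y(\mu_2))$ is the soft term at $\mu_2$, Eq.~(\ref{holo}) gives the claim.

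The growth seen in the upward running is therefore a finite factor, which stays bounded when light-fermion masses or mixing angles are sent to zero. We have not computed this factor, and it can be sizeable over a long running. Still, it differs in kind from the coefficients in Eq.~(\ref{cost}), which diverge in that limit.

\subsubsection*{Nucleon decay at any loop order}

Without R-parity, the proton lifetime under MFV has been checked against a list of known diagrams~\cite{NikolidakisS07}, or by searching for the largest diagrams within an estimation scheme~\cite{CsakiGH11}. In the effective theory, the leading spurion structures were recently classified in Ref.~\cite{BeneitoPS25}. Since the $\varepsilon$-tensor suppresses the simplest terms, further insertions can enhance an amplitude, so a bound valid for all of them is needed.

At each order in the loop and mass-insertion expansions, the coefficient of a local three-quark operator is a polynomial in the flavor couplings. Under $G_X$, it is thus a sum of monomials with one $\varepsilon$-tensor, times factors independent of the quark flavors. This $\varepsilon$ comes from a $UDD$ vertex, either supersymmetric or soft. If there are several such vertices, we leave one $\varepsilon$ untouched and expand the others in pairs. The other vertices only prolong its three lines, so one of them passes through a $U$ index and the other two through $D$ indices.

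The external quarks are $u$, $d$ or $s$, of either chirality, and at most one of them is strange. We supplement Eq.~(\ref{ranges}) with
\begin{gather}
y_u\leq10^{-5}\;,\qquad0.9\leq10^3y_d/y_b\leq1.1\;,\qquad0.018\leq y_s/y_b\leq0.021\;,\nonumber\\
0.008\leq|V_{td}|\leq0.0095\;,\qquad|V_{ub}|\leq0.004\;,\qquad|V_{us}|\leq0.23\;,\qquad\theta\leq0.045\;.\label{ranges2}
\end{gather}

\medskip\noindent\textbf{Result 3.} \textit{Every such monomial has modulus at most $1.2\,F_X$, and at least one exceeds $0.9\,F_X$, where}
\begin{equation}
F_Q=y_dy_s|V_{td}|\;,\qquad F_U=y_cy_sy_b^2|V_{td}|\;,\qquad F_D=y_b|V_{td}|\;.\label{F}
\end{equation}

To see this, follow a line from its external quark towards the $\varepsilon$-tensor. In $Q$ space, it produces the vector $z=\bw q$ for a left-handed quark, or $z=y_q\bw q$ for a right-handed one, where $q=u,d,s$ is the unit mass eigenvector. Let $T(z)=|z_3|$ and $L(z)=|(z_1,z_2)|$. By Eq.~(\ref{column}),
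\begin{equation}
T(\bw z)\leq T(z)+1.01\,\xi L(z)\;,\qquad L(\bw z)\leq L(z)+1.01\,\xi T(z)\;,\qquad|\bw z|\leq|z|\;.\label{TL}
\end{equation}
For a right-handed quark, we apply this to $y_qq$. For a left-handed quark with $\bw\neq\one$, the first letters merely rescale $q$ as long as it is their eigenvector. So either $z$ is $q$ times at most $y_q^2$, or it is obtained from $\bA d$, $\bA s$ or $\bB u$ by a word and a factor at most one. These starting vectors satisfy
\begin{gather}
T(\bA q)=|V_{tq}|\;,\qquad L(\bA q)\leq\alpha\;,\qquad|\bB u|\leq0.0041\,y_b^2\;,\nonumber\\
L(\bB u)\leq y_b^2|V_{ub}|\theta+y_s^2|V_{us}|+y_d^2\leq2.9\times10^{-4}\,y_b^2\;.
\end{gather}
Inserting the ranges in Eq.~(\ref{TL}) gives the following upper bounds:
\begin{equation}
\begin{array}{c|cccc}
&u_L,\ d_L,\ u_R&d_R&s_L&s_R\\\hline
T&1.01\,r|V_{td}|&0.04\,y_d&0.046\,r&0.08\,y_s\\
L&y_d/2&y_d&0.1\,y_s&y_s
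\end{array}\label{table}
\end{equation}
Here $r=1$ in general. If the word contains $\bB$, as it must when a line in the first or third column passes through a $D$ index, one can take $r=y_b^2$, because this letter has norm $y_b^2$. Non-strange lines also obey the bounds of the $s_L$ column. We now treat the three groups in turn.

\begin{itemize}
\item \textit{Broken $U(1)_Q$}: The monomial is $\det(z_1,z_2,z_3)$, and Eq.~(\ref{table}) applies since each line carries a Yukawa coupling. Expanding along the third row, with lines 1 and 2 non-strange,
\begin{equation}
|\det|\leq(T_1L_2+T_2L_1)L_3+L_1L_2T_3\leq1.02\,|V_{td}|\,y_dL_3+y_d^2\,T_3\;.\label{det}
\end{equation}
This is below $1.03\,F_Q$ if the third quark is $s_R$, and below $0.5\,F_Q$ otherwise. The monomial $\det(\bA d,y_dd,y_ss)$ has modulus $y_dy_s|b^\dagger\bA d|>0.99\,F_Q$.

\item \textit{Broken $U(1)_U$}: The two lines passing through $D$ end as $\bY_uz_2$ and $\bY_uz_3$, with $r=y_b^2$. The other ends as $\bY_uz_1$, where $|z_1|\leq1$, or $z_1=u/y_u$ for a bare $u_R$. In both cases, $y_uz_1$ has $T\leq y_u$ and $L\leq1$. Since $|\det\bY_u|=y_uy_c$,
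\begin{equation}
|\det|\leq y_c\,(T_2L_3+T_3L_2+y_uL_2L_3)\;.
\end{equation}
Using $y_d\leq2.75\,y_b^2|V_{td}|$, this is below $1.13\,F_U$ when the first and last columns of Eq.~(\ref{table}) are paired, and below $0.5\,F_U$ otherwise. The monomial $y_c\det(u,\bB\bA d,y_ss)$ exceeds $0.9\,F_U$ in modulus, since $|V_{ud}|>0.97$.

\item \textit{Broken $U(1)_D$}: A line is either a bare $d_R$ or $s_R$, which has no $b_R$ component, or it ends as $\bY_dz$. In the latter case, its projection on the $(d_R,s_R)$ plane is at most $y_s$. Its $b_R$ component is at most $y_b(T+\theta L)$, or $y_b|V_{ub}|$ when $z=q$. This is below $1.02\,F_D$ for a non-strange quark and below $0.047\,y_b$ for a strange one. With three bare lines, the determinant vanishes. With two, they must be $d_R$ and $s_R$, so the third quark is non-strange and $|\det|\leq1.02\,F_D$. With fewer, expanding along the $b_R$ row gives $|\det|\leq3\times0.047\,y_by_s<0.3\,F_D$. The line $\bY_d\bA d$, together with bare $d_R$ and $s_R$, gives more than $0.99\,F_D$.
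\end{itemize}

This proves Result~3. The monomials that reach the bounds are of low order, and of the kind met in Refs.~\cite{NikolidakisS07,CsakiGH11}. What is new is that no other diagram, however complicated, can have a significantly larger flavor factor.

The lepton factor is simpler. Under $SU(3)_L\times U(3)_E$, and to first order in the symmetric neutrino mass spurion $\boldsymbol{\Upsilon}_\nu$, it contains $\varepsilon^{IJK}(\bw_1\boldsymbol{\Upsilon}_\nu^\dagger\bw_2^T)^{JK}$, where $\bw_{1,2}$ are words in $\bY_e^\dagger\bY_e$ and $\bY_\nu^\dagger\bY_\nu$~\cite{NikolidakisS07}. This vanishes if both words are trivial. For Yukawa couplings below one, the factor is thus at most $F_\ell=2\max(y_\tau^2,y_\nu^2)\,m_\nu/v_u$, with $y_\nu$ and $m_\nu$ the largest neutrino Yukawa coupling and mass. For $m_\nu=0.05$~eV and $y_\nu\leq y_\tau$,
\begin{equation}
1.2\,F_XF_\ell\approx\begin{cases}3\times10^{-27}\tan^4\beta&(X=Q)\;,\\1\times10^{-28}\tan^5\beta&(X=U)\;,\\9\times10^{-21}\tan^3\beta&(X=D)\;.\end{cases}
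\end{equation}

As an order-of-magnitude estimate only, these can be compared to the tree-level limit of $10^{-26}$ for $300$~GeV squarks quoted in Ref.~\cite{Smith09}, scaled with the square of the mass. At $\tan\beta=4$, the flavor factors alone meet this limit for squarks above about $2.5$~TeV if $X=Q$, and $1$~TeV if $X=U$. If $X=D$, they do so only above about $2000$~TeV. With lighter squarks, that scenario depends on loop or electroweak suppressions, which the flavor symmetry does not control.

\section{Conclusion}

The naturality condition of MFV can be formulated without truncating the spurion series. For any flavor group, the minimal size of the coefficients follows from the single group integral~(\ref{K}). The saturation theorem describes the range of this matrix, while the predictions of MFV are in its eigenvalues. For quarks, nine explicit matrices per flavor line suffice to all orders. They give a necessary and sufficient test, which remains valid at large $\tan\beta$ where the usual projection fails. Further, the running cannot generate coefficients enhanced by the fermion hierarchies, and the flavor suppression of nucleon decay holds at every loop order, with the optimal factors~(\ref{F}).

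Two limitations remain. The constants are explicit only in the quark sector with at most one broken $U(1)$; sleptons and the group $SU(3)^5$ are covered by Result~1 alone. Also, Result~3 bounds flavor factors, and a lifetime requires in addition the loop functions and hadronic matrix elements of a given spectrum.

\end{document}
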